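\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ot}{\otimes}
\newcommand{\dists}{\mathcal{P}}
\newcommand{\lam}{\mathcal{P}_{\mathrm{lam}}}
\newcommand{\sing}{\mathcal{P}_{\mathrm{s}}}
\newcommand{\Tlq}{\mathcal{T}_{\mathrm{lq}}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sT}{\mathsf{T}}
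\newcommand{\sW}{\mathsf{W}}

\title{Separating the quantum functionals with two determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christandl, Vrana and Zuiddam attached an upper and a lower quantum functional to each laminar weighting of the bipartitions of the legs of a tensor. They proved that the two are equal if every bipartition of positive weight splits off a single leg. Botero, Christandl, Fraser, Leigh and Nieuwboer recently used the Kempf--Ness theorem to prove that they differ for all other laminar weightings.

We give a short elementary proof of this separation. Local maps preserve the ratio of the determinants of two flattenings. Along a suitable line of tensors this ratio tends to zero, which forces the lower functional to drop. The upper functional cannot drop with it, because a non-zero polynomial has finitely many roots. The same line shows that no lower functional with a non-singleton weighting is a universal spectral point, and the same ratio shows that the separation is generic.
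\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
Asymptotic restriction between tensors is governed by the \emph{universal spectral points}: the normalized restriction monotones that are additive and multiplicative~\cite{Str88}. To construct such functions on complex $k$-tensors, Christandl, Vrana and Zuiddam~\cite{CVZ23} introduced two functionals that depend on a probability distribution $\theta$ on the bipartitions of the $k$ legs. The lower functional $F_\theta$ maximizes marginal entropies over the orbit of a tensor. The upper functional $F^\theta$ maximizes entropies of the Young diagrams that occur in its powers.

Write $\dists\supseteq\lam\supseteq\sing$ for the sets of all, of laminar, and of singleton-supported distributions. By~\cite{CVZ23}, $F_\theta\le F^\theta$ for $\theta\in\lam$, and for $\theta\in\sing$ the two functionals are one and the same universal spectral point. Whether equality extends to $\lam$ remained open until Botero, Christandl, Fraser, Leigh and Nieuwboer~\cite{BCF26} showed that it fails for every $\theta\in\lam\setminus\sing$.

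Their proof has three parts. The Kempf--Ness theorem, in its form for orbit closures, bounds the lower functional of a particular $4$-tensor. A computation with isotypic projectors evaluates its upper functional. A redistribution of weights then passes from four legs to $k$ legs. To show further that $F_\theta$ is not a spectral point, they use the stability of generic tensors, the homeomorphism between symplectic and algebraic quotients, and the semicontinuity theorem of~\cite{CHN25}. The purpose of this paper is to prove both statements without any of these ingredients.

\subsection{Results}

\paragraph{An elementary separation.}
Our main contribution is a new proof of the main theorem of~\cite{BCF26}.

\begin{theorem*}[Theorem~\ref{thm:main}]
If $k\ge4$ and $\theta\in\lam\setminus\sing$, then $F_\theta(\psi)<F^\theta(\psi)$ for some $k$-tensor $\psi$.
\end{theorem*}

We follow both functionals along a line $\psi_t=\sL+t\Delta$ of tensors on four legs $A,B,C,D$. All marginal entropies of $\sL$ are maximal. The direction $\Delta$ has rank one across $AB|CD$ and full rank across $AC|BD$. The ratio $\det\rho_{AB}/\det\rho_{AC}$ of the determinants of two marginals is constant on the orbit of $\psi_t$, and comparing degrees in $t$ shows that it tends to zero. For large $t$, the marginal $\rho_{AB}$ is therefore almost singular on the whole orbit, and $F_\theta(\psi_t)$ stays a fixed amount below $F_\theta(\sL)$. On the other hand, a projector that does not annihilate $\sL^{\ot n}$ annihilates $\psi_t^{\ot n}$ for only finitely many $t$.

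No projector is evaluated, and all $k$ and $\theta$ are treated at once. Beyond the definitions, the only quoted fact is $F_\theta\le F^\theta$. Lagrange interpolation along the same line gives the companion result of~\cite{BCF26}, which also covers non-laminar weightings.

\begin{theorem*}[Theorem~\ref{thm:notspectral}]
If $k\ge4$ and $\theta\in\dists\setminus\sing$, then $F_\theta$ is not a universal spectral point.
\end{theorem*}

\paragraph{Explicit and generic witnesses.}
If we add the projector computation of~\cite{BCF26}, we obtain a test that can be carried out by hand: the functionals differ on $\psi\in(\C^d)^{\ot4}$ whenever $\theta(AB|CD)>0$ and $0<|\det\psi_{AB}|<|\det\psi_{AC}|$ (Corollary~\ref{cor:explicit}). This version of the proof does not even use $F_\theta\le F^\theta$. We also recover the result of~\cite{BCF26} that the functionals differ on an open dense set (Corollary~\ref{cor:generic}).

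\paragraph{Tensors on which the functionals agree.}
The tensors on which all laminar upper and lower functionals agree were used in~\cite{BCF26} to obtain new spectral points. As a complement, we shorten two steps of that development. A type decomposition proves agreement on the $\sW$ tensor of every order (Proposition~\ref{prop:examples}); order four was treated in~\cite{BCF26}. A product of three factors shows that the new spectral points give new obstructions (Proposition~\ref{prop:new}).

\subsection{Related work}
The closest work is~\cite{BCF26}, and we know of no other proof of the separation. Three ideas used here appear in its Section~3.2: bounding an entropy through a flattening determinant, using the tensor $\sL$ (see~\cite{GAL15}) as a simultaneous maximizer, and setting such a bound against a semicontinuity property. There the determinant is compared with the infimum of the norm on an $\mathrm{SL}$-orbit, and controlling that infimum is what calls for geometric invariant theory. We compare it with a second determinant, and we read the semicontinuity directly from the definition of $F^\theta$.

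Flattening determinants are familiar invariants~\cite{LT03,LL12}. Ratios of invariants are used to distinguish orbits in~\cite{VES11}, and the three determinants of a four-qubit state enter one of the proofs in~\cite{HS25} that four qubits cannot be absolutely maximally entangled. Our interpolation step goes back to Bini~\cite{Bin80}, and amounts to the semicontinuity theorem of~\cite{CHN25} in the case of a line.

Vrana and Zuiddam~\cite[Thm.~6.8]{VZ26} have since proved that $F^\theta$ is a universal spectral point for every laminar $\theta$; we do not use this. Independently of~\cite{BCF26}, Alman, Li and Pratt~\cite{ALP26} proved that higher-order tensors have spectral points beyond the singleton quantum functionals.

\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions. Both theorems above are proved in full in Section~\ref{sec:qual}. The remaining sections are not needed for them: Section~\ref{sec:explicit} treats explicit and generic witnesses, and Section~\ref{sec:agree} treats agreement.

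\section{Preliminaries}\label{sec:prelim}

\subsection{Tensors and spectral points}
A $k$-tensor is an element of $V=V_1\ot\dots\ot V_k$, where $V_i=\C^{d_i}$ carries the standard inner product. A \emph{restriction} of $\psi$ is a tensor $(g_1\ot\dots\ot g_k)\psi$ with linear maps $g_i$. The restrictions with all $g_i\in\GL(V_i)$ form the \emph{orbit} of $\psi$. A \emph{universal spectral point} is a non-negative function on $k$-tensors that does not increase under restriction, is additive under the direct sum $\oplus$, is multiplicative under the Kronecker product $\boxtimes$, and takes the value $r$ on the unit tensor $\sU_r=\sum_{i=1}^r e_i^{\ot k}$.

For $S\subseteq[k]$ let $\overline S=[k]\setminus S$ and $V_S=\bigotimes_{i\in S}V_i$. The \emph{flattening} $\psi_S$ is the coefficient matrix of $\psi$, with rows indexed by the legs in $S$ and columns by the legs in $\overline S$. For $\psi\ne0$ the \emph{marginal} on $S$ is
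\[
\rho_S(\psi)=\psi_S\psi_S^*/\|\psi\|^2 .
\]
It is positive semidefinite with trace one, and has the same non-zero eigenvalues as $\rho_{\overline S}(\psi)$. Their Shannon entropy is denoted by $H_S(\psi)$, or by $H_b(\psi)$ for the bipartition $b=S|\overline S$. Logarithms are to base two, and $h$ is the binary entropy.

\subsection{The two quantum functionals}
Let $\dists$ be the set of probability distributions on the unordered bipartitions of $[k]$ into non-empty sets. We write $\theta\in\sing$ if each bipartition in $\supp\theta$ has a side of size one. We write $\theta\in\lam$ if, for any two bipartitions in $\supp\theta$, a side of the first is contained in a side of the second.

\begin{definition}[Lower functional]
For $\theta\in\dists$ and $\psi\ne0$, let $F_\theta(\psi)=2^{E_\theta(\psi)}$, where $E_\theta(\psi)$ is the supremum of $\sum_b\theta(b)H_b(\varphi)$ over all $\varphi$ in the orbit of $\psi$.
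\end{definition}

For $b=S|\overline S$ and a partition $\lambda\vdash n$, define an operator $P^b_\lambda$ on $V^{\ot n}$ as follows: project onto the symmetric subspace, and then onto the $\lambda$-isotypic component for the action of the symmetric group $S_n$ on the factor $V_S^{\ot n}$. This projector is the same for both sides of $b$, and the projectors belonging to a laminar family commute~\cite[Lems.~3.1 and~3.2]{CVZ23}.

\begin{definition}[Upper functional]\label{def:upper}
For $\theta\in\lam$ and $\psi\ne0$, let $F^\theta(\psi)=2^{E^\theta(\psi)}$, where
\[
E^\theta(\psi)=\sup\Big\{\sum_{b\in\supp\theta}\theta(b)H(\lambda_b/n)\;:\;n\ge1,\ \lambda_b\vdash n,\ \Big(\prod_{b\in\supp\theta}P^b_{\lambda_b}\Big)\psi^{\ot n}\ne0\Big\}.
\]
\end{definition}

\begin{theorem}[{\cite[Thm.~3.24]{CVZ23}}]\label{thm:cvz}
For all $\theta\in\lam$ and $\psi\neq0$ we have $E_\theta(\psi)\le E^\theta(\psi)$.
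\end{theorem}

\section{Separating the two functionals}

\subsection{Separation along a line}\label{sec:qual}

\begin{theorem}[{\cite[Thm.~3.1]{BCF26}}]\label{thm:main}
If $k\ge4$ and $\theta\in\lam\setminus\sing$, then $E_\theta(\psi)<E^\theta(\psi)$ for some $k$-tensor $\psi$.
\end{theorem}

The construction makes sense for any $\theta\in\dists\setminus\sing$. Fix $b_0\in\supp\theta$ with at least two legs on each side. Choose two legs $A,B$ on one side and two legs $C,D$ on the other. Give these four legs dimension three, with bases indexed by $\F_3$, and give all other legs dimension one. One-dimensional legs do not change any flattening, so we omit them from the notation; in particular $H_{b_0}=H_{AB}$. Set
\[
\sL=\sum_{x,y\in\F_3}e_x\ot e_y\ot e_{x+y}\ot e_{x-y},\qquad
\Delta=\sum_{x,y\in\F_3}e_x\ot e_x\ot e_y\ot e_y,\qquad
\psi_t=\sL+t\Delta .
\]

\begin{lemma}\label{lem:drop}
There is a number $c<E_\theta(\sL)$ such that $E_\theta(\psi_t)\le c$ for all sufficiently large real $t$.
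\end{lemma}

\begin{proof}
Any two of $x,y,x+y,x-y$ determine $(x,y)$, so the $9\times9$ flattenings of $\sL$ are permutation matrices. Hence every marginal of $\sL$ on at most two of the four legs is maximally mixed. Every bipartition has a side with at most two of these legs, so $H_b(\varphi)\le H_b(\sL)$ for all $b$ and all non-zero $\varphi\in V$. Therefore
\begin{equation}\label{eq:deficit}
\sum_b\theta(b)H_b(\varphi)\le E_\theta(\sL)-\theta(b_0)\big(\log9-H_{AB}(\varphi)\big).
\end{equation}

The matrix $\Delta_{AB}$ has rank one, and $\Delta_{AC}$ is the identity. As polynomials in $t$, the determinant $\det(\psi_t)_{AB}$ thus has degree at most one, while $\det(\psi_t)_{AC}$ has degree nine. Applying $g_A\ot g_B\ot g_C\ot g_D$ multiplies both determinants by the same factor $(\det g_A\det g_B\det g_C\det g_D)^3$. Since $\det\rho_{AC}\le1$, it follows that for large $t$ and every $\varphi$ in the orbit of $\psi_t$,
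\begin{equation}\label{eq:ratio}
\det\rho_{AB}(\varphi)\le\frac{\det\rho_{AB}(\varphi)}{\det\rho_{AC}(\varphi)}
=\left|\frac{\det(\psi_t)_{AB}}{\det(\psi_t)_{AC}}\right|^2\xrightarrow{\;t\to\infty\;}0 .
\end{equation}
So the smallest of the nine eigenvalues of $\rho_{AB}(\varphi)$, say $\varepsilon$, tends to zero uniformly on the orbit. As $H_{AB}(\varphi)\le h(\varepsilon)+\log8$, inequality~\eqref{eq:deficit} gives $E_\theta(\psi_t)\le E_\theta(\sL)-\theta(b_0)\log\frac98+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c$ from Lemma~\ref{lem:drop}. Then $E^\theta(\sL)\ge E_\theta(\sL)>c$. By Definition~\ref{def:upper} there are $n$ and partitions $\lambda_b\vdash n$ with $\sum_b\theta(b)H(\lambda_b/n)>c$ such that $P=\prod_bP^b_{\lambda_b}$ satisfies $P\sL^{\ot n}\ne0$. The vector $P\psi_t^{\ot n}$ is a polynomial in $t$ and is non-zero at $t=0$, so it is non-zero for all large $t$. For all large $t$ we therefore have $E^\theta(\psi_t)>c\ge E_\theta(\psi_t)$.
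\end{proof}

Lemma~\ref{lem:drop} did not use laminarity, and neither does its second application.

\begin{theorem}[{\cite[Sec.~3.2]{BCF26}}]\label{thm:notspectral}
If $k\ge4$ and $\theta\in\dists\setminus\sing$, then $F_\theta$ is not a universal spectral point.
\end{theorem}

\begin{proof}
Take $c$ from Lemma~\ref{lem:drop}. Given $n$, choose distinct $t_0,\dots,t_n$ with $E_\theta(\psi_{t_j})\le c$. The tensor $\psi_t^{\boxtimes n}$ is a polynomial of degree $n$ in $t$. By Lagrange interpolation, its value $\sL^{\boxtimes n}$ at $t=0$ is a linear combination of the $\psi_{t_j}^{\boxtimes n}$. It is thus a restriction of their direct sum: scale the blocks on one leg, and then add up the blocks on every leg. If $F_\theta$ were a universal spectral point, this would give
\[
F_\theta(\sL)^n\le\sum_{j=0}^nF_\theta(\psi_{t_j})^n\le(n+1)\,2^{cn}\qquad\text{for all }n,
\]
which contradicts $F_\theta(\sL)>2^c$.
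\end{proof}

\subsection{Explicit and generic separation}\label{sec:explicit}

Let $\theta\in\lam\setminus\sing$ and choose $b_0,A,B,C,D$ as before, but now give the four legs an arbitrary common dimension $d\ge2$. We define $\Delta$ by the same formula, with $x,y\in[d]$. Let $E_{AB}(\psi)$ be the supremum of $H_{AB}$ on the orbit of $\psi$. The next proof uses the projector computation of~\cite[Sec.~3]{BCF26}, carried out directly on $k$ legs.

\begin{lemma}\label{lem:gap}
If $\det\psi_{AB}\ne0$, then $E^\theta(\psi)-E_\theta(\psi)\ge\theta(b_0)\big(2\log d-E_{AB}(\psi)\big)$.
\end{lemma}

\begin{proof}
Count the legs among $A,B,C,D$ on each side of $b$, and let $m_b\in\{0,1,2\}$ be the smaller count. Then $H_b\le m_b\log d$ everywhere, so it suffices to prove $E^\theta(\psi)\ge\sum_b\theta(b)m_b\log d$.

Let $n=d^2$, and let $\omega$ be a real unit vector spanning the antisymmetric subspace of $(\C^d\ot\C^d)^{\ot n}$. Then
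\[
\Omega:=P^{b_0}_{(1^n)}\psi^{\ot n}=\det(\psi_{AB})\;\omega_{AB}\ot\omega_{CD}\ne0 .
\]
The vector $\Omega$ is symmetric, because the two signs cancel. An element $g\in\GL_d$ acting on one of the four legs multiplies $\Omega$ by $(\det g)^d$. By Schur--Weyl duality, $\Omega$ therefore lies in the isotypic component of the square partition $(d,\dots,d)$ on each of these legs. If $b\in\supp\theta$ has $m_b=2$, then laminarity forces $b$ to split the four legs as $AB|CD$. Put $\lambda_b=(n)$, $(d,\dots,d)$ or $(1^n)$ according as $m_b=0$, $1$ or $2$. Then $P^b_{\lambda_b}\Omega=\Omega$ for all $b\in\supp\theta$, so the product of these projectors sends $\psi^{\ot n}$ to $\Omega$. Finally, $H(\lambda_b/n)=m_b\log d$.
\end{proof}

On the set $G=\{\psi:\det\psi_{AB}\ne0\}$ define $r(\psi)=\det\psi_{AC}/\det\psi_{AB}$. As in the proof of Lemma~\ref{lem:drop}, $r$ is constant on orbits. Suppose that $\psi\in G$ has $E_{AB}(\psi)=2\log d$. Scale a maximizing sequence to have norm $d$ and pass to a convergent subsequence. This shows that
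\begin{equation}\label{eq:unitary}
\text{the orbit closure of $\psi$ contains a tensor $\varphi$ with $\varphi_{AB}$ unitary.}
\end{equation}
By Lemma~\ref{lem:gap}, every $\psi\in G$ that violates~\eqref{eq:unitary} separates the functionals.

\begin{corollary}\label{cor:explicit}
If $0<|\det\psi_{AB}|<|\det\psi_{AC}|$, then $E_\theta(\psi)<E^\theta(\psi)$.
\end{corollary}

\begin{proof}
For $\varphi$ as in~\eqref{eq:unitary}, the $d^2$ squared singular values of $\varphi_{AC}$ sum to $d^2$. Continuity of $r$ and the AM--GM inequality would give $|r(\psi)|=|r(\varphi)|=|\det\varphi_{AC}|\le1$, contrary to the hypothesis.
\end{proof}

For example, if $d=2$ and $\psi=\sum_{x,y}e_x\ot e_y\ot e_x\ot e_y+2\Delta$, the two determinants are $5$ and $32$.

\begin{corollary}[{\cite[Sec.~3.2]{BCF26}}]\label{cor:generic}
Let $k=4$ and $d\ge2$. There is a Euclidean-open dense subset of $(\C^d)^{\ot4}$ on which $E_\theta<E^\theta$ for all $\theta\in\lam\setminus\sing$ simultaneously.
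\end{corollary}

\begin{proof}
For $\psi\in G$ define $\psi^\vee\in G$ by $(\psi^\vee)_{AB}=(\psi_{AB}^{-1})^{T}$, and set $s(\psi)=r(\psi^\vee)$. Acting on $\psi$ by $(g_i)$ acts on $\psi^\vee$ by the inverse transposes, so the holomorphic function $s$ is constant on orbits. If $\varphi_{AB}$ is unitary, then $\varphi^\vee=\overline\varphi$. Hence~\eqref{eq:unitary} implies $s(\psi)=\overline{r(\psi)}$.

This equation defines a closed subset of $G$. If it held on a ball, $r$ would be both holomorphic and antiholomorphic there, hence constant. The polynomial $\det\psi_{AC}$ would then be a scalar multiple of $\det\psi_{AB}$, which fails at $\psi=\Delta$. So $\{\psi\in G:s(\psi)\ne\overline{r(\psi)}\}$ is open and dense, and its elements separate the functionals for every laminar $\theta$ with $\theta(AB|CD)>0$. Intersect these sets over the three ways of pairing the legs.
\end{proof}

\section{Agreement of the two functionals}\label{sec:agree}

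\subsection{Robust tensors and spectral points}
As in~\cite{BCF26}, let $\Tlq$ be the set of \emph{laminar-quantum-robust} $k$-tensors, those with $F_\theta(\psi)=F^\theta(\psi)$ for all $\theta\in\lam$. In this section we use three more published facts.
\begin{enumerate}
\item[(a)] For $\theta\in\lam$, both functionals are restriction monotones with value $r$ on $\sU_r$. The upper one is subadditive and submultiplicative, and the lower one is superadditive and supermultiplicative~\cite[Thms.~3.5 and~3.19]{CVZ23}.
\item[(b)] For $\theta\in\sing$ the two functionals are equal~\cite[Thm.~3.30]{CVZ23}.
\item[(c)] On a semiring of $k$-tensors that contains the unit tensors, every normalized, additive and multiplicative restriction monotone extends to a universal spectral point~\cite[Prop.~3.3]{Str88}.
\end{enumerate}
We recall from~\cite{BCF26} how these produce spectral points. By (a) and Theorem~\ref{thm:cvz},
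\[
F_\theta(\psi)+F_\theta(\varphi)\le F_\theta(\psi\oplus\varphi)\le F^\theta(\psi\oplus\varphi)\le F^\theta(\psi)+F^\theta(\varphi),
\]
and likewise for products. For $\psi,\varphi\in\Tlq$ the two ends agree. So $\Tlq$ is a semiring on which $F^\theta$ is additive and multiplicative. By (c), for every $\theta\in\lam$ some universal spectral point equals $F_\theta=F^\theta$ on $\Tlq$. If $\theta\notin\sing$, Theorem~\ref{thm:notspectral} shows that this point is not $F_\theta$.

For $X\subsetneq[k]$, let $\sT_X$ be the rank-two unit tensor on the legs outside $X$, with the legs in $X$ one-dimensional. Let $w_i\in(\C^2)^{\ot k}$ have $e_2$ on leg $i$ and $e_1$ on all other legs. For $\emptyset\ne I\subseteq[k]$ put $\sW_I=\sum_{i\in I}w_i$.

\begin{proposition}\label{prop:examples}
The semiring $\Tlq$ contains every $\sT_X$, every tensor with at most three legs of dimension greater than one, and every $\sW_I$. Moreover,
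\begin{equation}\label{eq:TX}
E^\theta(\sT_X)=1-\sum_{\emptyset\ne Y\subseteq X}\theta(Y|\overline Y).
\end{equation}
\end{proposition}

\begin{proof}
The first two families are handled as in~\cite{BCF26}. If $P^b_\lambda\psi^{\ot n}\ne0$ with $b=S|\overline S$, then $\lambda$ has at most $\rank\psi_S$ rows. For $\psi=\sT_X$ this gives $H(\lambda/n)\le\log\rank\psi_S=H_b(\psi)$, which is $0$ if a side of $b$ lies in $X$ and $1$ otherwise. As the projectors commute, agreement and~\eqref{eq:TX} follow.

Next, let all legs except three be one-dimensional. A bipartition that does not split these three contributes zero to both functionals. Any other bipartition has the same entropy and projectors as one of the three legs. Projectors of the same leg for different partitions have product zero, so we may merge the weights leg by leg. Thus $E_\theta=\kappa E_{\theta'}$ and $E^\theta=\kappa E^{\theta'}$ on such tensors, for some $\kappa\ge0$ and $\theta'\in\sing$, and (b) applies.

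Finally, write $\sW_I^{\ot n}=\sum_pZ_p$, where the symmetric vector $Z_p$ is the sum of $w_{i_1}\ot\dots\ot w_{i_n}$ over the words in $I^n$ with empirical distribution $p$. Suppose that $\prod_bP^b_{\lambda_b}$ does not annihilate $\sW_I^{\ot n}$. By commutativity, there is a single $p$ with $P^b_{\lambda_b}Z_p\ne0$ for all $b\in\supp\theta$. Fix $b=S|\overline S$, let $j=np(S)$, and group the words by the set $J$ of positions whose letter is in $S$. This gives
\[
Z_p=\sum_{J\subseteq[n],\,|J|=j}u_J\ot v_J,\qquad u_J\in V_S^{\ot n},\quad v_J\in V_{\overline S}^{\ot n},\quad \pi u_J=u_{\pi J}\ \text{ for }\pi\in S_n .
\]
Hence $\lambda_b$ occurs in the permutation representation on $j$-subsets. By Young's rule $\lambda_b=(n-i,i)$ with $i\le\min(j,n-j)$, and so $H(\lambda_b/n)\le h(p(S))$. The tensor $\sum_{i\in I}\sqrt{p_i}\,w_i$ lies in the orbit closure of $\sW_I$ and has entropy exactly $h(p(S))$ across each $S|\overline S$. Therefore $E^\theta(\sW_I)\le E_\theta(\sW_I)$.
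\end{proof}

\subsection{Laminar weightings give new obstructions}
Call $\theta$ \emph{singleton after grouping} if there is a partition of $[k]$ such that every bipartition in $\supp\theta$ has one of its blocks as a side. The corresponding $F^\theta$ are the spectral points obtained by merging legs and applying a singleton quantum functional.

\begin{proposition}[{cf.~\cite[Sec.~4.3]{BCF26}}]\label{prop:new}
For $k\ge4$ there are $\psi,\varphi\in\Tlq$ such that $F^\theta(\psi)=F^\theta(\varphi)$ whenever $\theta$ is singleton after grouping, while $F^\theta(\psi)<F^\theta(\varphi)$ for some $\theta\in\lam$.
\end{proposition}

\begin{proof}
Formally expand $(2-\sT_1)(2-\sT_3)(\sT_1\sT_2-2\sT_{12})$, reading products as Kronecker products. Let $\varphi$ be the direct sum of the terms with a plus sign and $\psi$ the direct sum of the terms with a minus sign, taken with their multiplicities. Both lie in $\Tlq$. With $\theta_Y=\theta(Y|\overline Y)$, formula~\eqref{eq:TX} gives
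\[
F^\theta(\varphi)-F^\theta(\psi)=2^{4-\theta_1-\theta_2}\,(1-2^{-\theta_1})(1-2^{-\theta_3})(1-2^{-\theta_{12}}).
\]
This is positive if $\theta_1,\theta_3,\theta_{12}$ are all positive, and zero otherwise. The three bipartitions form a laminar family, so the first case occurs. It cannot occur if $\theta$ is singleton after grouping: $\{1\}$ and $\{3\}$ would be blocks, and then neither $\{1,2\}$ nor $\{3,\dots,k\}$ could be a block.
\end{proof}

\end{document}
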